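\documentclass[reqno]{amsart}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=violet]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{weakcorollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ari}{\operatorname{ar}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spi}{\operatorname{sp}}
\newcommand{\comp}[1]{\mathbin{\ast_{#1}}}

\begin{document}

\title{A short proof of the 2-out-of-3 property for $\omega$-weak equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

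\begin{abstract}
Fujii, Hoshino, and Maehara proved that the $\omega$-weak equivalences between Batanin--Leinster weak $\omega$-categories have the 2-out-of-3 property.
Their proof rests on a division theorem, which says that whiskering with an invertible cell is essentially surjective in every dimension.
We give a short proof that needs no such theorem.
We arrange the lifting problems of a strict $\omega$-functor as the cells of a weak $\omega$-category, and show that a problem is solvable as soon as one of its whiskerings by an invertible cell is.
The argument is complete from the definition of weak $\omega$-category onwards.
\end{abstract}

\maketitle

\section{Introduction}

Consider weak $\omega$-categories in the sense of Batanin \cite{Batanin} and Leinster \cite{Leinster}.
A strict $\omega$-functor between them is an \emph{$\omega$-weak equivalence} if it is surjective up to invertible cells, both on objects and on the cells with any prescribed boundary.
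The basic result about these maps is due to Fujii, Hoshino, and Maehara \cite[Theorem~3.3.3]{FHM2}.
It extends the case of strict $\omega$-categories, which was settled by Lafont, M\'etayer, and Worytkiewicz \cite{LMW}.

\begin{maintheorem}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be strict $\omega$-functors between weak $\omega$-categories.
Whenever two of the maps $f$, $g$, $gf$ are $\omega$-weak equivalences, all three are.
\end{maintheorem}

Our aim is to give a simpler proof of this theorem.
The hard case is the one in which $f$ and $gf$ are $\omega$-weak equivalences.
There one is given parallel cells $y,y'$ of $Y$ and a cell $z\colon gy\to gy'$, and has to lift $z$ to a cell $y\to y'$, up to an invertible cell.
The hypothesis on $gf$ applies only when the pair $(y,y')$ comes from $X$.
One can reach that situation by whiskering with invertible cells, and the difficulty is to come back.

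The proofs known to us come back by a \emph{division lemma}: whiskering with an invertible cell is bijective on equivalence classes of cells with a given boundary.
In a weak $\omega$-category this is laborious, because the two sides of a unit, associativity, or interchange law need not be parallel.
In \cite[Section~3.2]{FHM2}, the boundaries are corrected by a \emph{padding} operation.
Padding is shown to be natural and essentially injective.
Whiskering is shown to be essentially injective and essentially surjective, in each case first for identities and then for all invertible cells.

Our observation is that only one property has to be carried back, namely that the \emph{lifting problem} $(y,y',z)$ has a solution.
Two problems can be equally solvable without being parallel.
We make the problems of dimension $n$ into the $n$-cells of a weak $\omega$-category, so that they can be whiskered with cells of $Y$, and then argue in three steps.
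\begin{itemize}
\item A whiskering of a solvable problem is solvable (Lemma~\ref{lem:closure}).
\item Hence the solvability of a composite depends only on its pasting diagram (Lemma~\ref{lem:pasting}). In other words, as far as solvability is concerned, the axioms of a \emph{strict} $\omega$-category hold.
\item Hence invertible whiskers can be cancelled from a solvable problem (Lemma~\ref{lem:cancel}).
\end{itemize}
At no point do we show that whiskering or padding is injective, surjective, or natural.
We also do without cylinders and hom weak $\omega$-categories.

\subsection*{Related work}
Several of the individual moves below are borrowed.
The correction of boundaries in Lemma~\ref{lem:pasting} is the padding of \cite[Construction~3.2.4]{FHM2}; a similar correction occurs in Ara's division lemma for Grothendieck $\infty$-groupoids \cite[Lemma~4.12]{Ara}.
The calculation in Lemma~\ref{lem:cancel} follows the one used for the uniqueness half of the division lemma in \cite[Lemma~4.6]{LMW} and \cite[Lemma~3.2.7]{FHM2}.
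Moving a boundary into the image of $f$ by successive whiskerings is the version in \cite{FHM2} of the transport of \cite{LMW}.
The two easy cases of the theorem are treated essentially as in \cite{FHM2}.
What we believe to be new is the application of these moves to the set of solvable lifting problems, which removes the need for division.

Chanavat and Hadzihasanovic prove a division lemma for diagrammatic sets by a calculus of natural equivalences \cite{CH1}, and obtain the corresponding 2-out-of-3 property in \cite{CH2}.
The preprint \cite[Section~2.2]{OpenAI} has a short proof of Ara's division lemma, in which a left inverse to whiskering is constructed and shown to be injective.
That proof uses the fact that inverses in an $\infty$-groupoid are operations of the theory, which is not so here.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and lists five standard facts about invertible cells, taken from \cite{FHM1}.
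Section~\ref{sec:main} proves the theorem, the new part being Subsection~\ref{subsec:cancel}.
Section~\ref{sec:weak} records the consequence for weak $\omega$-functors.
Appendix~\ref{app} proves the five facts directly, so that no result of \cite{FHM1} or \cite{FHM2} is assumed.

\section{Preliminaries}\label{sec:prelim}

Our definitions agree with those of \cite{FHM1,FHM2}.
In particular, composites are written in diagrammatic order.

\subsection{Globular sets}
A \emph{globular set} $X$ has a set $X_n$ of \emph{$n$-cells} for each $n\ge0$, and source and target functions $s,t\colon X_{n+1}\to X_n$ with $ss=st$ and $ts=tt$.
We write $u\colon x\to y$ when $su=x$ and $tu=y$.
The iterated source and target in dimension $k$ are denoted by $s_k$ and $t_k$.
Two cells of the same dimension are \emph{parallel} if they are $0$-cells or have the same source and the same target.

A \emph{$k$-sphere} in $X$ is an ordered pair of parallel $k$-cells.
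By convention, $X$ has exactly one $(-1)$-sphere.
An $n$-cell $w$ determines the spheres $\partial_kw=(s_kw,t_kw)$ for $0\le k<n$, and we let $\partial_{-1}w$ be the $(-1)$-sphere.
The \emph{boundary} of $w$ is $\partial w=\partial_{n-1}w$.

\subsection{The monads \texorpdfstring{$T$}{T} and \texorpdfstring{$L$}{L}}
Let $T$ be the free strict $\omega$-category monad on globular sets.
The $n$-cells of $TX$ are the pasting diagrams formed from cells of $X$ of dimension at most $n$.
Leinster's monad $L$ \cite[Chapter~9]{Leinster} comes with a monad morphism $\ari\colon L\to T$ whose naturality squares are pullbacks, so that
\[
LX\cong L1\times_{T1}TX .
\]
It also comes with a \emph{contraction}.
Given parallel $m$-cells $\phi,\phi'$ of $L1$, where $m\ge0$, and a cell $\ari\phi\to\ari\phi'$ of $T1$, the contraction selects a cell $\phi\to\phi'$ lying over it.
The monad $L$ is initial among monads with this structure.

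\begin{definition}
A \emph{weak $\omega$-category} is an $L$-algebra $(X,\xi)$, and a \emph{strict $\omega$-functor} is a morphism of $L$-algebras.
\end{definition}

Every strict $\omega$-category is a weak one by restriction along $\ari$.
For a weak $\omega$-category $X$, we therefore have strict $\omega$-functors
\[
X\xleftarrow{\ \xi\ }LX\xrightarrow{\ \ari\ }TX .
\]
We call a cell $\alpha$ of $LX$ a \emph{formal composite}, with \emph{value} $\xi\alpha$ and \emph{pasting diagram} $\ari\alpha$.
We write $\alpha\equiv\beta$ if $\ari\alpha=\ari\beta$; this does not require $\alpha$ and $\beta$ to be parallel.
A formal composite is \emph{thin} if its pasting diagram is an identity cell of $TX$.
The pullback formula for $LX$ has two immediate consequences, the first of which uses the contraction.
\begin{itemize}
\item[(L1)] If $\alpha$ and $\beta$ are parallel and $\alpha\equiv\beta$, there is a thin cell $\alpha\to\beta$.
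\item[(L2)] If a globular map $h$ is bijective below dimension $n$, then so are $Th$ and $Lh$.
\end{itemize}

\subsection{Basic operations}
We write $[x]$ for the image of a cell $x$ under the unit of either $L$ or $T$.
Define a section $\spi\colon T1\to L1$ of $\ari$ by induction on dimension: it sends each cell $[x]$ to $[x]$, and lifts every other cell by the contraction.
It pulls back to a section $\spi\colon TX\to LX$, natural in $X$, with $\spi[x]=[x]$.
In a weak $\omega$-category $X$, put
\[
\id(x)=\xi\spi\bigl(\id[x]\bigr),\qquad u\comp{k}w=\xi\spi\bigl([u]\comp{k}[w]\bigr)\quad\text{when }t_ku=s_kw,
\]
where the operations inside the parentheses are those of the strict $\omega$-category $TX$.
We use $\comp{k}$ only when one factor has dimension $k+1$ and the other has dimension at least $k+1$, and we call it \emph{whiskering} with the $(k+1)$-cell.
This includes the composition of two $(k+1)$-cells.

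These operations are preserved by strict $\omega$-functors, and they are the usual ones in a strict $\omega$-category.
Since $\xi\spi$ is a globular map sending $[x]$ to $x$, they have the usual boundaries.
That is, $\id(x)\colon x\to x$, and for a $(k+1)$-cell $u$,
\[
u\comp{k}w\colon su\to tw\quad\text{if }\dim w=k+1,
\qquad
u\comp{k}w\colon u\comp{k}sw\to u\comp{k}tw\quad\text{if }\dim w>k+1,
\]
and symmetrically for $w\comp{k}u$.
In particular, for $(k+1)$-cells $u\colon x\to s_kw$ and $u'\colon t_kw\to x'$, we have
\begin{equation}\label{eq:boundary}
\partial_k\bigl(u\comp{k}(w\comp{k}u')\bigr)=(x,x').
\end{equation}

The same operations exist in $LX$, and both $\xi$ and $\ari$ preserve them.
For instance, the formal composites $[u]\comp{k}([v]\comp{k}[w])$ and $([u]\comp{k}[v])\comp{k}[w]$ have values $u\comp{k}(v\comp{k}w)$ and $(u\comp{k}v)\comp{k}w$, and they are related by $\equiv$ because composition in $TX$ is associative.

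\subsection{Invertible cells}

\begin{definition}[\cite{Cheng,LMW}]
Let $X$ be a weak $\omega$-category and $W$ a set of cells of $X$.
Let $\Phi(W)$ consist of the cells $u\colon x\to y$, of any dimension $m\ge1$, for which there are a cell $\check u\colon y\to x$ and cells
\[
u\comp{m-1}\check u\to\id(x),\qquad \check u\comp{m-1}u\to\id(y)
\]
belonging to $W$.
The \emph{invertible} cells are the members of the greatest fixed point of $\Phi$.
We write $x\sim y$ if there is an invertible cell $x\to y$.
\end{definition}

Thus $u\colon x\to y$ is invertible exactly when it has an \emph{inverse}, meaning a cell $\check u\colon y\to x$ with $u\comp{m-1}\check u\sim\id(x)$ and $\check u\comp{m-1}u\sim\id(y)$.
The greatest fixed point contains every set $W$ with $W\subseteq\Phi(W)$; this is the principle of \emph{coinduction}.

The following facts come from \cite[Section~3]{FHM1}.
They are proved in Appendix~\ref{app}.

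\begin{proposition}\label{prop:basic}
The following hold in weak $\omega$-categories.
\begin{enumerate}
\item Strict $\omega$-functors preserve invertible cells, and hence preserve $\sim$.
\item The relation $\sim$ is an equivalence relation.
\item Whiskering an invertible cell with a cell of lower dimension gives an invertible cell. Hence whiskering with any cell preserves $\sim$.
\item If $\alpha$ and $\beta$ are parallel formal composites and $\alpha\equiv\beta$, then $\xi\alpha\sim\xi\beta$.
\item If $u\sim v$ and $u$ is invertible, then $v$ is invertible.
\end{enumerate}
\end{proposition}

We shall use (1)--(3) without comment.

\section{The 2-out-of-3 property for \texorpdfstring{$\omega$}{omega}-weak equivalences}\label{sec:main}

For strict $\omega$-functors $f\colon X\to Y$ and $g\colon Y\to Z$, we have to prove three implications between the statements that $f$, $g$, and $gf$ are $\omega$-weak equivalences:
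\begin{itemize}
\item[(A)] from $f$ and $g$ to $gf$;
\item[(B)] from $g$ and $gf$ to $f$;
\item[(C)] from $f$ and $gf$ to $g$.
\end{itemize}
We dispose of (A) and (B) in Subsection~\ref{subsec:def}, prove the cancellation lemma in Subsection~\ref{subsec:cancel}, and deduce (C) in Subsection~\ref{subsec:end}.

\subsection{Lifting problems and \texorpdfstring{$\omega$}{omega}-weak equivalences}\label{subsec:def}

\begin{definition}
Let $f\colon X\to Y$ be a globular map between weak $\omega$-categories, and let $n\ge0$.
An \emph{$n$-dimensional (lifting) problem} for $f$ is a pair $(b,y)$, where $b$ is an $(n-1)$-sphere in $X$ and $y$ is an $n$-cell of $Y$ with $\partial y=fb$.
A \emph{solution} is an $n$-cell $x$ of $X$ with $\partial x=b$ and $fx\sim y$.

An \emph{$\omega$-weak equivalence} is a strict $\omega$-functor for which every problem, of every dimension, has a solution.
\end{definition}

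This is \cite[Definition~3.1.2]{FHM2}, with essential surjectivity written in the explicit form given there after Definition~3.1.1.

\begin{lemma}\label{lem:reflect}
Let $g\colon Y\to Z$ be an $\omega$-weak equivalence.
If $y,y'$ are parallel cells of $Y$ with $gy\sim gy'$, then $y\sim y'$.
\end{lemma}
\begin{proof}
Let $W$ be the set of cells of $Y$ with invertible image.
Whenever $y,y'$ are parallel and $gy\sim gy'$, there is a cell $y\to y'$ in $W$: solve the problem posed by an invertible cell $gy\to gy'$, and apply Proposition~\ref{prop:basic}(5).
It therefore suffices to show that $W\subseteq\Phi(W)$.

Let $u\colon y\to y'$ be an $m$-cell in $W$.
Solving the problem posed by an inverse of $gu$ gives $\check u\colon y'\to y$ with
\[
g(u\comp{m-1}\check u)\sim g\bigl(\id(y)\bigr),\qquad g(\check u\comp{m-1}u)\sim g\bigl(\id(y')\bigr).
\]
By the first paragraph, $W$ contains cells $u\comp{m-1}\check u\to\id(y)$ and $\check u\comp{m-1}u\to\id(y')$.
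\end{proof}

\begin{lemma}\label{lem:easy}
The implications \textup{(A)} and \textup{(B)} hold.
\end{lemma}
\begin{proof}
For (A), let $(b,z)$ be a problem for $gf$.
Take a solution $y$ of the problem $(fb,z)$ for $g$, and then a solution $x$ of the problem $(b,y)$ for $f$.
Then $gfx\sim gy\sim z$.

For (B), let $(b,y)$ be a problem for $f$, and take a solution $x$ of the problem $(b,gy)$ for $gf$.
The cells $fx$ and $y$ are parallel and $gfx\sim gy$, so $fx\sim y$ by Lemma~\ref{lem:reflect}.
\end{proof}

\subsection{Cancelling an invertible cell}\label{subsec:cancel}
Throughout this subsection, $g\colon Y\to Z$ is an arbitrary strict $\omega$-functor between weak $\omega$-categories, and $n\ge1$ is fixed.
We first factorise $g$ through a weak $\omega$-category whose $n$-cells are the $n$-dimensional problems for $g$.
When $n=1$, this is the analogue of factorising a functor into one that is bijective on objects and one that is fully faithful.

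\begin{construction}\label{con:D}
Let $D$ be the globular set that agrees with $Y$ below dimension $n$ and has
\[
D_m=\{\,(b,z)\mid b\text{ is an $(n-1)$-sphere in }Y,\ z\in Z_m,\ \partial_{n-1}z=gb\,\}\qquad(m\ge n).
\]
The boundary of $(b,z)\in D_m$ is $b$ if $m=n$, and $\bigl((b,sz),(b,tz)\bigr)$ if $m>n$.
We have $g=ph$, where
\[
Y\xrightarrow{\ h\ }D\xrightarrow{\ p\ }Z
\]
are the identity and $g$ below dimension $n$, and are given by $hv=(\partial_{n-1}v,gv)$ and $p(b,z)=z$ from dimension $n$ on.

A globular map into $D$ amounts to a globular map into $Z$ together with a lift through $g$ of its part below dimension $n$.
By (L2), $Lh$ identifies $LY$ with $LD$ below dimension $n$, and there we have $\xi^Z\circ Lp=g\circ\xi^Y$.
So there is a unique $\xi^D\colon LD\to D$ that equals $\xi^Y$ below dimension $n$ and satisfies $p\circ\xi^D=\xi^Z\circ Lp$.
Consider the equations
\[
\xi^D\circ\eta=1,\qquad \xi^D\circ\mu=\xi^D\circ L\xi^D,\qquad \xi^D\circ Lh=h\circ\xi^Y,
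\]
where $\eta$ and $\mu$ are the unit and multiplication of $L$.
They hold below dimension $n$ because $Y$ is an algebra.
They hold after composition with $p$ because $Z$ is an algebra and $g$ is a morphism.
Hence they hold, so $D$ is a weak $\omega$-category and $h,p$ are strict $\omega$-functors.
\end{construction}

Let $S\subseteq D_n$ be the set of solvable problems.
Explicitly, $v\in Y_n$ solves $w\in D_n$ when $\partial v=\partial w$ and $gv\sim pw$.
When we whisker a cell of $D$ with a cell of $Y$, or a cell of $LD$ with a cell of $LY$, we leave $h$ or $Lh$ implicit.

\begin{lemma}\label{lem:closure}
Let $w\in S$.
\begin{enumerate}
\item If $w\sim w'$ in $D$, then $w'\in S$.
\item If $u$ is a $(k+1)$-cell of $Y$ with $k<n$, then $u\comp{k}w$ and $w\comp{k}u$ belong to $S$ whenever they are defined.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ solve $w$.
In (1), we have $\partial w'=\partial w$ and $gv\sim pw\sim pw'$, so $v$ solves $w'$.
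In (2), the equation $\partial v=\partial w$ shows that $u\comp{k}v$ is defined and has the same boundary as $u\comp{k}w$.
It is a solution, since
\[
g(u\comp{k}v)=gu\comp{k}gv\sim gu\comp{k}pw=p(u\comp{k}w).
\]
Likewise $v\comp{k}u$ solves $w\comp{k}u$.
\end{proof}

The next lemma is the point of the construction.
Unlike Proposition~\ref{prop:basic}(4), it applies to formal composites that are not parallel.

\begin{lemma}\label{lem:pasting}
Let $\alpha,\beta\in(LD)_n$ with $\alpha\equiv\beta$.
If $\xi\alpha\in S$, then $\xi\beta\in S$.
\end{lemma}
\begin{proof}
Starting from $\alpha_0=\alpha$, we find $\alpha_k\in(LD)_n$ for $0\le k\le n$ with
\[
\alpha_k\equiv\beta,\qquad \xi\alpha_k\in S,\qquad \partial_{k-1}\alpha_k=\partial_{k-1}\beta .
\]
Suppose that $\alpha_k$ is given and $k<n$.
The cells $s_k\beta$ and $s_k\alpha_k$ are parallel and have the same pasting diagram, and by (L2) we may regard them as such cells of $LY$.
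So (L1) provides a thin cell $\lambda\colon s_k\beta\to s_k\alpha_k$ in $LY$, and similarly a thin cell $\rho\colon t_k\alpha_k\to t_k\beta$.
Put
\[
\alpha_{k+1}=\lambda\comp{k}(\alpha_k\comp{k}\rho).
\]
Then $\alpha_{k+1}\equiv\alpha_k$ by the unit law in $TD$, and $\partial_k\alpha_{k+1}=\partial_k\beta$ by \eqref{eq:boundary}.
The value of $\alpha_{k+1}$ is obtained by whiskering $\xi\alpha_k$ with the cells $\xi\rho$ and $\xi\lambda$ of $Y$, so it lies in $S$ by Lemma~\ref{lem:closure}(2).

Finally, $\alpha_n$ is parallel to $\beta$.
Thus $\xi\alpha_n\sim\xi\beta$ by Proposition~\ref{prop:basic}(4), and Lemma~\ref{lem:closure}(1) gives $\xi\beta\in S$.
\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $w\in D_n$, and let $u$ be an invertible $(k+1)$-cell of $Y$ with $0\le k<n$.
If $u\comp{k}w\in S$, or if $w\comp{k}u\in S$, then $w\in S$.
\end{lemma}
\begin{proof}
We use downward induction on $k$.
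Suppose that $u\comp{k}w\in S$.
Let $\check u$ be an inverse of $u$, put $c=\check u\comp{k}u$ and $e=\id(s_kw)$, and choose an invertible cell $q\colon c\to e$ in $Y$.
We claim that
\[
u\comp{k}w\in S
\ \Longrightarrow\ \check u\comp{k}(u\comp{k}w)\in S
\ \Longrightarrow\ c\comp{k}w\in S
\ \Longrightarrow\ e\comp{k}w\in S
\ \Longrightarrow\ w\in S .
\]
The first implication is Lemma~\ref{lem:closure}(2).
The second and fourth are Lemma~\ref{lem:pasting}, applied to
\[
[\check u]\comp{k}([u]\comp{k}[w])\equiv([\check u]\comp{k}[u])\comp{k}[w]
\qquad\text{and}\qquad
\id([s_kw])\comp{k}[w]\equiv[w].
\]
If $k=n-1$, then $c\comp{k}w\sim e\comp{k}w$, and the third implication is Lemma~\ref{lem:closure}(1).

If $k<n-1$, then $y=s_{k+1}w$ and $y'=t_{k+1}w$ are cells of $Y$.
So $q\comp{k}y$ and $q\comp{k}y'$ are invertible $(k+2)$-cells of $Y$.
The interchange law in $TD$ gives
\[
([c]\comp{k}[w])\comp{k+1}([q]\comp{k}[y'])\ \equiv\ ([q]\comp{k}[y])\comp{k+1}([e]\comp{k}[w]).
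\]
Assuming $c\comp{k}w\in S$, the value of the left side lies in $S$ by Lemma~\ref{lem:closure}(2).
By Lemma~\ref{lem:pasting}, so does the value $(q\comp{k}y)\comp{k+1}(e\comp{k}w)$ of the right side.
The inductive hypothesis cancels $q\comp{k}y$ and leaves $e\comp{k}w\in S$.

For $w\comp{k}u\in S$, take $e=\id(t_kw)$ and repeat the argument with the two factors of every $\comp{k}$ exchanged.
\end{proof}

\subsection{The 2-out-of-3 property}\label{subsec:end}

\begin{proposition}\label{prop:C}
Let $X,Y,Z$ be weak $\omega$-categories, $f\colon X\to Y$ a globular map, $g\colon Y\to Z$ a strict $\omega$-functor, and $n\ge0$.
Suppose that all problems for $f$ of dimension less than $n$, and all problems for $gf$ of dimension $n$, are solvable.
Then all problems for $g$ of dimension $n$ are solvable.
\end{proposition}
\begin{proof}
An $n$-dimensional problem for $g$ of the form $(fb,z)$ is solvable: if $x$ solves the problem $(b,z)$ for $gf$, then $fx$ solves $(fb,z)$.
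When $n=0$, every problem has this form.

Let $n\ge1$, take $D$ and $S$ as in Subsection~\ref{subsec:cancel}, and let $w_0\in D_n$.
We construct $w_k\in D_n$ and $(k-1)$-spheres $b_k$ in $X$, for $0\le k\le n$, with $\partial_{k-1}w_k=fb_k$.
For $k=0$ there is nothing to choose.
Given $w_k$ and $b_k$ with $k<n$, let $x$ and $x'$ solve the $k$-dimensional problems $(b_k,s_kw_k)$ and $(b_k,t_kw_k)$ for $f$.
Choose invertible cells $u\colon fx\to s_kw_k$ and $u'\colon t_kw_k\to fx'$ in $Y$, and put
\[
w_{k+1}=u\comp{k}(w_k\comp{k}u'),\qquad b_{k+1}=(x,x').
\]
Then $\partial_kw_{k+1}=fb_{k+1}$ by \eqref{eq:boundary}.

The problem $w_n$ has the form $(fb_n,z)$, so $w_n\in S$.
Two applications of Lemma~\ref{lem:cancel} show that $w_{k+1}\in S$ implies $w_k\in S$.
Hence $w_0\in S$.
\end{proof}

\begin{theorem}[2-out-of-3]\label{thm:main}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be strict $\omega$-functors between weak $\omega$-categories.
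Whenever two of the maps $f$, $g$, $gf$ are $\omega$-weak equivalences, all three are.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:easy} gives (A) and (B), and Proposition~\ref{prop:C} gives (C).
\end{proof}

\begin{remark}
Proposition~\ref{prop:C} also contains the finer statement \cite[Lemma~3.3.2]{FHM2}, in which $f$ is only a globular map and the dimension is bounded.
Since the initiality of $L$ was never used, the proof applies to the algebras for any globular operad with a contraction.
The division theorem \cite[Theorem~3.2.14]{FHM2} is of interest in its own right; we have bypassed it rather than reproved it.
\end{remark}

\section{Weak \texorpdfstring{$\omega$}{omega}-weak equivalences}\label{sec:weak}

The extension to weak $\omega$-functors is formal, and we recall its derivation from \cite[Section~4.2]{FHM2} for completeness.
Garner \cite{Garner} constructs a comonad $(Q,\varepsilon,\delta)$ on the category of weak $\omega$-categories and strict $\omega$-functors.
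Each $\varepsilon_X\colon QX\to X$ is a trivial fibration, which means that every problem $(b,x)$ for it has a solution whose image is exactly $x$.
In particular, $\varepsilon_X$ is an $\omega$-weak equivalence.

A \emph{weak $\omega$-functor} from $X$ to $Y$ is a strict $\omega$-functor $f\colon QX\to Y$, and its composite with $g\colon QY\to Z$ is $g\circ Qf\circ\delta_X$.
It is a \emph{weak $\omega$-weak equivalence} if $f\colon QX\to Y$ is an $\omega$-weak equivalence.

\begin{weakcorollary}
Weak $\omega$-weak equivalences have the 2-out-of-3 property.
\end{weakcorollary}
\begin{proof}
By Theorem~\ref{thm:main} and the equation $\varepsilon_Y\circ(Qf\circ\delta_X)=f$, the map $Qf\circ\delta_X$ is an $\omega$-weak equivalence if and only if $f$ is.
Now apply the theorem to $Qf\circ\delta_X$ and $g$.
\end{proof}

\appendix
\section{The basic facts about invertible cells}\label{app}

In \cite{FHM1}, invertible cells are shown to be closed under arbitrary pasting.
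We need only composition and whiskering, and for these the familiar argument for strict $\omega$-categories (see \cite[Lemma~20.1.4]{Polygraphs}) adapts directly.

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
If $I$ is the set of invertible cells in the domain of a strict $\omega$-functor $f$, then $f(I)\subseteq\Phi(f(I))$.
This proves (1).

Now fix a weak $\omega$-category $X$.
Let $W$ be the least set of cells that contains the invertible cells and the values of thin cells, and is closed under two operations: the composition $\comp{m-1}$ of two $m$-cells of $W$, and whiskering a cell of $W$ with any cell of lower dimension.
Write $x\leadsto y$ if $W$ contains a cell $x\to y$.
This relation is transitive and is preserved by whiskering.
By (L1),
\begin{equation}\label{eq:coh}
\xi\alpha\leadsto\xi\beta\quad\text{whenever $\alpha$ and $\beta$ are parallel and $\alpha\equiv\beta$.}\tag{$\dagger$}
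\end{equation}

We claim that $W\subseteq\Phi(W)$.
It suffices to check that $\Phi(W)$ contains the generators of $W$ and is closed under the two operations.
It clearly contains the invertible cells.
In the remaining cases we treat $m$-cells, write $\ast$ for $\comp{m-1}$, and verify one of the two required relations; the other follows by exchanging each cell with its proposed inverse.
\begin{itemize}
\item If $\theta\colon\alpha\to\beta$ is thin, then $\alpha\equiv\beta$, so (L1) gives a thin $\check\theta\colon\beta\to\alpha$.
The cells $\theta\ast\check\theta$ and $\id(\alpha)$ are parallel and have the same pasting diagram.
Hence $\xi\theta\ast\xi\check\theta\leadsto\id(\xi\alpha)$.

\item Let $v\colon x\to y$ and $w\colon y\to z$ lie in $\Phi(W)$, as witnessed by $\check v$ and $\check w$.
Then
\[
(v\ast w)\ast(\check w\ast\check v)
\leadsto v\ast\bigl((w\ast\check w)\ast\check v\bigr)
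\leadsto v\ast\bigl(\id(y)\ast\check v\bigr)
\leadsto v\ast\check v
\leadsto\id(x).
\]

\item Let $v\colon x\to y$ lie in $\Phi(W)$, as witnessed by $\check v$, and let $u$ be a $(k+1)$-cell with $k+1<m$ and $t_ku=s_kv$.
Then
\[
(u\comp{k}v)\ast(u\comp{k}\check v)
\leadsto u\comp{k}(v\ast\check v)
\leadsto u\comp{k}\id(x)
\leadsto\id(u\comp{k}x).
\]
Whiskering on the other side is symmetric.
\end{itemize}
In both displayed chains, the first and third steps are instances of \eqref{eq:coh}.
Indeed, on replacing each letter $a$ by $[a]$, the two sides of such a step become parallel cells of $LX$ with the same image in $TX$.
This proves the claim.

By coinduction, $W$ is exactly the set of invertible cells, and $\leadsto$ coincides with $\sim$.
This gives (3), (4), and the transitivity of $\sim$.
Reflexivity is (4) with $\alpha=\beta=[x]$.
Symmetry holds because an inverse of $u$ has $u$ as an inverse.
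So (2) holds.
Finally, if $u\sim v$, then (2) and (3) show that any inverse of $u$ is an inverse of $v$, which proves (5).
\end{proof}

\end{document}
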